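\documentclass[12pt]{amsproc}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\E}{\mathcal E}

\begin{document}
\title{A short proof of the theorem on almost Engel linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shumyatsky proved that an almost Engel linear group is finite-by-hypercentral, and that an almost nil linear group is finite-by-nilpotent. We give a short proof of both statements. It shows directly that the identity component is nilpotent and that the Engel sinks generate a finite subgroup. Neither the Tits alternative nor the Feit--Thompson theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

In this note a linear group is a subgroup of $GL(m,F)$, where the field $F$ is arbitrary and so may be taken algebraically closed. For elements $x,g$ of a group $G$ put $[x,g]=x^{-1}x^g$, $[x,{}_0\,g]=x$ and $[x,{}_{n+1}\,g]=[[x,{}_n\,g],g]$. We call $g$ an Engel element if, for each $x\in G$, the sequence $[x,{}_n\,g]$ reaches $1$. The group is Engel if this holds for every $g$. It is nil if, in addition, the number of steps required is bounded in terms of $g$ alone.

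Following Khukhro and Shumyatsky \cite{khushu}, we call $G$ \emph{almost Engel} if each $g\in G$ has a finite \emph{sink}, that is, a finite set in which every sequence $[x,{}_n\,g]$ eventually remains. An almost Engel group is \emph{almost nil} if for each $g$ there is an $n$ such that a finite sink of $g$ contains $[x,{}_n\,g]$ for all $x\in G$. A group is hypercentral if its transfinite upper central series reaches the whole group.

By the work of Gara\v s\v cuk \cite{gara} and Gruenberg \cite{grue}, a linear group is hypercentral if it is Engel, and nilpotent if it is nil. Our aim is a simple proof of the following extension, due to Shumyatsky \cite{shu}.

\begin{theorem}\label{main} The following hold for every linear group $G$.
\begin{itemize}
\item[1.] If $G$ is almost Engel, then it is finite-by-hypercentral.
\item[2.] If $G$ is almost nil, then it is finite-by-nilpotent.
\end{itemize}
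\end{theorem}

The proof in \cite{shu} studies finitely generated virtually soluble groups and cyclic extensions of hypercentral groups. It then applies the Tits alternative, the Hall--Kulatilaka theorem \cite{haku} (which rests on the Feit--Thompson theorem), and a theorem from \cite{degiova} on groups whose hypercenter has finite index. A shorter proof was given by Wehrfritz \cite{weak}. We know that paper through its mention in \cite{acshu} and have not consulted its text, so our comparisons refer to \cite{shu}.

None of the tools just listed is used here. Our starting point is that, in an almost Engel linear group, every connected abelian subgroup consists of Engel elements. This adapts the centralizer argument with which \cite{shu} ends. Used at the outset, it makes any study of finitely generated subgroups unnecessary. The required abelian subgroups are supplied by a counting argument, and the nilpotency of the identity component follows quickly. One elementary lemma then passes from the identity component to the whole group. As in \cite{shu}, the classical theorems on Engel elements of linear groups are taken as known.

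\section{Preliminaries}

Let $G$ be almost Engel. For $g\in G$ define
$$\E(g)=\{e\in G\mid [e,{}_n\,g]=e\text{ for some }n\geq1\}.$$
This set lies in every sink of $g$, so it is finite. Each sequence $[x,{}_n\,g]$ takes finitely many values and is therefore eventually periodic. Thus $\E(g)$ is the smallest sink of $g$, and $g$ is Engel exactly when $\E(g)=\{1\}$. We write $R(G)$ for the subgroup generated by all the sets $\E(g)$. The next lemma collects basic properties of sinks (cf.\ \cite[Section 2]{khushu}).

\begin{lemma}\label{sinks} Let $G$ be almost Engel and let $g\in G$.
\begin{itemize}
\item[1.] We have $\E(g)^x=\E(g^x)$ for all $x\in G$. In particular, $C_G(g)$ normalizes $\E(g)$ and $R(G)$ is normal. No nontrivial element of $\E(g)$ commutes with $g$.
\item[2.] Subgroups and quotients of $G$ are almost Engel, and $R(G/N)=R(G)N/N$. Hence $G/N$ is Engel if and only if $R(G)\leq N$.
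\item[3.] If $A$ is an abelian normal subgroup, then $\E(g)\cap A$ is a finite subgroup depending only on the coset $gC_G(A)$. If $C_G(A)$ has finite index, then these subgroups, for all $g\in G$, generate a finite normal subgroup of $G$.
\end{itemize}
\end{lemma}
\begin{proof} Part 1 and the assertion about subgroups follow from the definitions. The image of $\E(g)$ in $G/N$ is a finite sink of $gN$ consisting of periodic points, so it equals $\E(gN)$. This gives Part 2. Finally, $\E(g)\cap A$ is the set of periodic points of the endomorphism $a\mapsto[a,g]$ of $A$. If $C_G(A)$ has finite index, there are only finitely many such subgroups of $A$, and $G$ permutes them.
\end{proof}

We use Schur's theorem that a central-by-finite group has finite derived subgroup \cite[10.1.4]{rob}. For a linear group $G$, topological terms refer to the Zariski topology, and $G^0$ is the identity component. We need the following classical facts.

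\begin{itemize}
\item Closed subsets satisfy the descending chain condition. By dimension, closed connected subgroups satisfy the ascending chain condition. Finite subsets, centralizers and the terms $Z_i(G)$ of the upper central series, for finite $i$, are closed \cite[Chapter 5]{wehr}.

\item The subgroup $G^0$ is normal and of finite index. A connected group has no proper closed subgroup of finite index. Hence \emph{a connected subgroup centralizes every finite subset that it normalizes} \cite[Chapter 5]{wehr}.

\item A closed normal subgroup $N$ is the kernel of a continuous linear representation. So $G/N$ is linear, and it is connected if $G$ is \cite[Theorem 6.4]{wehr}.

\item (Burnside, Schur) If $G$ is periodic, it is locally finite \cite[9.1]{wehr}.

\item (Zassenhaus) There is a largest soluble normal subgroup in $G$, and it is closed \cite[3.8 and 5.11]{wehr}.

\item (Lie, Kolchin) A group of unipotent matrices is nilpotent. A connected soluble group is triangularizable, so its unipotent elements form a closed nilpotent normal subgroup containing the derived subgroup \cite[Chapters 1 and 5]{wehr}.

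\item (Gara\v s\v cuk, Gruenberg) The Engel elements of $G$ form a hypercentral normal subgroup. If $G$ is nil, it is nilpotent \cite{gara,grue}.
\end{itemize}

\section{Sinks in virtually nilpotent groups}

The groups in this section need not be linear.

\begin{lemma}\label{lift} Let $G$ be almost Engel, and let $Z$ be an abelian normal subgroup whose centralizer has finite index. If $R(G/Z)$ is finite, then so is $R(G)$.
\end{lemma}
\begin{proof} Put $R=R(G)$. By Lemma \ref{sinks}(2) we are free to factor out a finite normal subgroup, replacing $Z$ and $R$ by their images. Factoring out the subgroup generated by all the $\E(g)\cap Z$, we may assume that
\begin{equation}\label{eng}
\text{for all $z\in Z$ and $g\in G$ we have $[z,{}_n\,g]=1$ for large $n$.}
\end{equation}
This property persists in quotients.

We first show that $R$ centralizes $Z$. For $z\in Z$ the normal closure $M=\langle z^G\rangle$ is a finitely generated abelian group. Let $q$ be a power of a prime $p$. By \eqref{eng}, each element of $G$ acts on the finite $p$-group $V=M/M^q$ as $1+\nu$ with $\nu$ nilpotent, and such an automorphism has $p$-power order. Thus $G/C_G(V)$ is a finite $p$-group. It is Engel, so $R\leq C_G(V)$. Letting $q$ run over all prime powers, we get $[M,R]\leq\bigcap_qM^q=1$.

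Since $RZ/Z$ is finite, $R$ is now central-by-finite. By Schur's theorem $R'$ is finite, so we may assume that $R$ is abelian. The normal subgroup
$$K=C_G(Z)\cap C_G(RZ/Z)$$
has finite index in $G$. It suffices to show that $K$ centralizes $R$, for then Lemma \ref{sinks}(3) with $A=R$ shows that $R$ is finite.

Fix $g\in G$. Then $D=\E(g)$ is a $g$-invariant subgroup of $R$. We claim that
\begin{equation}\label{back}
\text{if $x\in K$ and $[x,g]$ centralizes $D$, then $x$ centralizes $D$.}
\end{equation}
As $R$ is abelian and normal, $\theta(d)=[d,x]$ defines a homomorphism $D\to Z$. The element $y=[x,g]$ lies in $K$, so it centralizes $Z$ as well as $D$. Therefore
$$\theta(d)^g=[d^g,xy]=[d^g,y]\,[d^g,x]^y=\theta(d^g),$$
and consequently $\theta([d,g])=[\theta(d),g]$. Each $d\in D$ satisfies $d=[d,{}_n\,g]$ for arbitrarily large $n$. For such $n$ we have $\theta(d)=[\theta(d),{}_n\,g]$, and so $\theta(d)=1$ by \eqref{eng}. This proves \eqref{back}.

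Now take any $x\in K$. All the commutators $[x,{}_n\,g]$ lie in $K$. For large $n$ they lie in the abelian group $D$ and hence centralize it. Applying \eqref{back} repeatedly, we find that $x$ centralizes $D$. Since $g$ was arbitrary, $K$ centralizes $R$.
\end{proof}

\begin{theorem}\label{vnil} If an almost Engel group $G$ has a nilpotent normal subgroup $H$ of finite index, then $R(G)$ is finite.
\end{theorem}
\begin{proof} If $H=1$, then $G$ is finite. Otherwise $R(G/Z(H))$ is finite by induction on the class of $H$, and Lemma \ref{lift} applies with $Z=Z(H)$.
\end{proof}

\section{Linear groups}

The next lemma is a known consequence of the Hall--Kulatilaka theorem, but it has a short direct proof. Comparing the size of a conjugacy class with that of a closed set containing it is an idea taken from Larsen and Pink \cite{lapi}; only a crude form is needed. The argument with translates is of the kind used by Furstenberg \cite{furst}.

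\begin{lemma}\label{abel} Every infinite linear group has an infinite abelian subgroup.
\end{lemma}
\begin{proof} Let $G$ be a counterexample. It is periodic, hence locally finite. Passing to a countably infinite subgroup, and then to a minimal infinite closed subgroup of that, we may assume that all proper closed subgroups of $G$ are finite and that $G$ is the union of finite subgroups $K_1\leq K_2\leq\cdots$. For $X\subseteq G$ set
$$\delta(X)=\limsup_{n\to\infty}\frac{|X\cap K_n|}{|K_n|}.$$
If $y\in G$, then $|yX\cap K_n|=|X\cap K_n|$ for large $n$, so $\delta(yX)=\delta(X)$.

We claim that $G$ is the only closed set with $\delta>0$. Let $X$ be a minimal such set, and let $X_1,\dots,X_k$ be distinct left translates of $X$. These are also minimal, so $\delta(X_i\cap X_j)=0$ for $i\neq j$. For large $n$,
$$k\,|X\cap K_n|=\sum_i|X_i\cap K_n|\leq|K_n|+\sum_{i<j}|X_i\cap X_j\cap K_n|,$$
whence $k\,\delta(X)\leq1$. Thus $X$ has finitely many translates, and its stabilizer is infinite. By minimality $yX\subseteq X$ implies $yX=X$, so the stabilizer is the closed set $\bigcap_{x\in X}Xx^{-1}$. It therefore equals $G$, and $X=G$ as claimed.

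Choose a noncentral $g\in G$. Its centralizer is a proper closed subgroup, of finite order $c$ say. For large $n$, the element $g$ has at least $|K_n|/c$ conjugates in $K_n$. Hence the closed set of elements with the same characteristic polynomial as $g$ has $\delta\geq1/c$, and so is all of $G$. As this set contains $1$, the group $G$ is unipotent and hence nilpotent. Now an element of $Z_2(G)\setminus Z(G)$ has finite centralizer and at most $|Z(G)|$ conjugates. Since $Z(G)$ is finite, so is $G$, a contradiction.
\end{proof}

\begin{lemma}\label{conn} A connected almost Engel linear group $G$ is nilpotent.
\end{lemma}
\begin{proof} We show in turn that $G$ is soluble, Engel and nilpotent.

Let $\bar G$ be the quotient of $G$ by its largest soluble normal subgroup, and suppose that $\bar G\neq1$. Being connected, $\bar G$ is infinite. By Lemma \ref{abel} it has an infinite abelian subgroup, whose identity component $A$ is nontrivial. Let $a\in A$. The connected group $A$ normalizes the finite set $\E(a)$ and so centralizes it. In particular $a$ centralizes $\E(a)$, whence $\E(a)=\{1\}$. Thus the hypercentral normal subgroup formed by the Engel elements of $\bar G$ is nontrivial. Its center is a nontrivial abelian normal subgroup of $\bar G$, which is impossible. So $G$ is soluble.

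By the Lie--Kolchin theorem, $G'$ lies in a closed nilpotent normal subgroup $U$. Suppose that $1\neq e\in\E(g)$ for some $g\in G$. Since $e$ is a commutator, $e\in Z_{i+1}(U)\setminus Z_i(U)$ for some $i\geq0$. Passing to $G/Z_i(U)$, we may assume that $e\in Z(U)$. All conjugates of $g$ lie in $gU$, so by Lemma \ref{sinks}(1,3) the finite subgroup $\E(g)\cap Z(U)$ is normal in $G$. By connectedness it is central. Then $e$ commutes with $g$, a contradiction. Hence $G$ is Engel, and so hypercentral.

Write $Z_i=Z_i(G)$. The ascending chain of closed connected subgroups $(Z_i)^0$ stabilizes, so $Z_{i+2}/Z_i$ is finite for some $i$. This normal subgroup of the connected group $G/Z_i$ is central, that is, $Z_{i+2}=Z_{i+1}$. As $G$ is hypercentral, $G=Z_{i+1}$.
\end{proof}

Theorem \ref{main} now follows, in a slightly more explicit form.

\begin{theorem} Let $G$ be an almost Engel linear group. Then $R=R(G)$ is a finite normal subgroup and $G/R$ is hypercentral. If $G$ is almost nil, then $G/R$ is nilpotent.
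\end{theorem}
\begin{proof} By Lemma \ref{conn} the subgroup $G^0$ is nilpotent, so $R$ is finite by Theorem \ref{vnil}. Therefore $G/R$ is linear. It is also Engel, and hence hypercentral.

Suppose that $G$ is almost nil and let $g\in G$. For some $n$ the set $\{[x,{}_n\,g]\mid x\in G\}$ is finite. Since $G/R$ is Engel, there is a $k$ such that $[x,{}_{n+k}\,g]\in R$ for all $x\in G$. Thus the linear group $G/R$ is nil, and hence nilpotent.
\end{proof}

\end{document}
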